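\documentclass[11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\esup}{ess\,sup}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GG}{\mathbb{G}_\bullet}
\newcommand{\GGG}{\mathbb{G}_{\bullet\bullet}}

\title{Frequencies and Mass Transport: a short proof of the relative Ramanujan property}
\author{Claude}
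\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jard\'on-S\'anchez and T\'oth proved that the Bernoulli graphing of an ergodic unimodular random graph is Ramanujan relative to its skeleton. We derive their theorem from a single identity, obtained by applying the Mass Transport Principle to Parseval's formula in the labels. The proof bounds the norm of the Markov operator directly, with no random walk estimates and no asymptotics.

The same identity shows that the random part of the spectrum equals the spectrum of the underlying graph, which answers a question of the same authors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A unimodular random graph $(G,o)$ comes with two Markov operators. The \emph{local} one, $M_G$, acts on square-summable functions on a sample of $G$. If $(G,o)$ is ergodic, its norm is almost surely a constant $\rho(G,o)$. The \emph{global} one, $\cM$, belongs to the \emph{Bernoulli graphing} $\cB$. It acts on functions of $(G,\xi,o)$, where $\xi$ is an iid labelling of the vertices, by moving the root to a random neighbour.

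On functions that ignore the labels, $\cM$ is the operator of the \emph{skeleton} Markov chain on rooted graphs. The orthogonal complement of these functions is the \emph{random subspace} $R$, and the spectrum of $\cM|_R$ is denoted by $\sigma_R(\cB)$. This note gives a short proof of the following result.

\begin{theorem}[Jard\'on-S\'anchez, T\'oth {\cite[Theorem 1.1]{JT}}]\label{thm:main}
Let $(G,o)$ be an ergodic unimodular random graph of bounded degree, with Bernoulli graphing $\cB$. Then $\sigma_R(\cB)\subseteq[-\rho(G,o),\rho(G,o)]$.
\end{theorem}

\subsection{Two approaches to Bernoulli spectra}

The first approach goes through random walks. It was used by Backhausz, Szegedy and Vir\'ag for regular trees \cite{BSV}, by Bencs, Hru\v{s}kov\'a and T\'oth for quasi-transitive graphs \cite{BHT}, and in full generality in \cite{JT}. For transitive graphs see also \cite{BV} and \cite[Theorem 2.3]{Hut}.

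The proof in \cite{JT} reduces to functions $f$ that depend on a bounded ball, and uses independence to bound $\langle \cM^nf,f\rangle$ in terms of the probability that the walk ends near its starting point. It then compares this with a return probability, identifies the annealed decay rate of return probabilities with the quenched one, and concludes by a spectral radius formula. According to \cite{JT}, Greb\'ik obtained the theorem independently; we have not seen his argument.

The second approach is classical for a countable group $\Gamma$. The group permutes a product basis of $L^2([0,1]^\Gamma)$, and every non-constant basis vector has a finite stabilizer. The orbit of such a vector therefore spans a subrepresentation of the regular representation. See Kechris and Tsankov \cite[Section 3]{KT}, and Lyons and Nazarov \cite[Theorem 2.1 and Corollary 2.2]{LN}. This is the closest predecessor of our proof, and we take the use of a product basis from it.

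For a unimodular random graph there is in general no group whose orbits could organize the basis. Our observation is that none is needed. Each non-constant basis vector involves a finite, non-empty set of vertices, so the square of its coefficient can be shared equally among them. Sharing mass over a finite set is a standard device in invariant percolation, see \cite{BLPS}. Here it expresses the global norm of any $f\in R$ exactly in terms of the local norms of its Fourier coefficients (Lemma~\ref{lem:key}). Since $\cM$ acts on each coefficient as $M_G$, the theorem follows in one line, and none of the steps of the first approach is required.

\subsection{The full random spectrum}

It is shown in \cite[Theorem 3.1]{JT} that $\sigma_R(\cB)$ contains the local spectrum $\sigma(M_G)$. Equality holds for Cayley graphs \cite[Corollary 2.2]{LN}. For unimodular quasi-transitive quasi-trees, it is deduced in \cite[Theorem 1.6]{JT} from the theorem of Bordenave and Collins on random lifts \cite{BC}. The general case is posed as \cite[Question 6.3]{JT}, and our identity settles it.

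\begin{theorem}\label{thm:equal}
In the setting of Theorem~\ref{thm:main}, we have $\sigma_R(\cB)=\sigma(M_G)$ almost surely.
\end{theorem}

\medskip
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:equal} is proved in Section~\ref{sec:equal}, and Section~\ref{sec:further} discusses the scope of the method. No result of \cite{JT} is used.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite{JT}; for background see \cite{AL} and \cite[Chapter 18]{Lov}. Graphs are connected, have at least one edge, and have degrees bounded by a fixed constant.

\subsection{Unimodular random graphs}

Let $\GG$ and $\GGG$ be the standard Borel spaces of isomorphism classes of rooted and doubly rooted graphs. A random element $(G,o)$ of $\GG$ is \emph{unimodular} if it obeys the \emph{Mass Transport Principle}
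\begin{equation}\label{eq:mtp}
\EE\sum_{v\in V(G)}F(G,o,v)=\EE\sum_{u\in V(G)}F(G,u,o)
\qquad\text{for all Borel }F\colon\GGG\to[0,\infty).
\end{equation}
We call $F(G,u,v)$ the mass sent from $u$ to $v$. The random graph is \emph{ergodic} if each event that does not depend on the position of the root has probability $0$ or $1$.

For a graph $G$ and a function $h\colon V(G)\to\CC$, put
\[
\|h\|_G^2=\sum_{u\in V(G)}\deg(u)\,|h(u)|^2,
\qquad
M_Gh(u)=\frac1{\deg(u)}\sum_{v\sim u}h(v).
\]
Then $M_G$ is a self-adjoint contraction of $\ell^2(G,\deg)=\{h:\|h\|_G<\infty\}$. Its norm does not depend on the root. In the ergodic case it is therefore almost surely equal to a constant, which is by definition $\rho(G,o)$.

\subsection{Bernoulli graphings and the random subspace}

Write $\beta_G$ for the product Lebesgue measure on $[0,1]^{V(G)}$. The vertices of the Bernoulli graphing $\cB$ are the isomorphism classes of labelled rooted graphs $(G,\xi,u)$ with $\xi\in[0,1]^{V(G)}$. The norm of its degree-biased $L^2$-space and its Markov operator are
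\[
\|f\|^2=\EE\left[\deg(o)\int|f(G,\xi,o)|^2\,d\beta_G(\xi)\right],
\qquad
\cM f(G,\xi,u)=\frac1{\deg(u)}\sum_{v\sim u}f(G,\xi,v).
\]
We have dropped the normalizing factor $1/\EE[\deg(o)]$, which has no effect on spectra. Like the Markov operator of any graphing, $\cM$ is a self-adjoint contraction.

The \emph{structured subspace} $S$ consists of the functions that do not depend on $\xi$, and the \emph{random subspace} is $R=S^\perp$. Projection onto $S$ is conditional expectation given $(G,o)$. Thus $f\in R$ if and only if, for almost every rooted graph $(G,u)$,
\begin{equation}\label{eq:meanzero}
f(G,\cdot,u)\in L^2(\beta_G)
\qquad\text{and}\qquad
\int f(G,\xi,u)\,d\beta_G(\xi)=0.
\end{equation}
We always represent $f\in R$ by a Borel function satisfying \eqref{eq:meanzero} for \emph{every} $(G,u)$, by setting it to zero over the exceptional null set. Then $\cM f$ also satisfies \eqref{eq:meanzero} everywhere. In particular $\cM R\subseteq R$, and we set $\sigma_R(\cB)=\sigma(\cM|_R)$.

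\subsection{Fourier series in the labels}

A \emph{frequency} on $G$ is a function $k\colon V(G)\to\ZZ$ whose support $\supp k$ is finite and non-empty. There are countably many of them. The characters
\[
\chi_k(\xi)=\prod_{v\in\supp k}e^{2\pi i\,k(v)\xi(v)},
\]
together with the constant $1$, form the usual orthonormal basis of $L^2(\beta_G)$. For $\psi\in L^2(\beta_G)$ of mean zero, Parseval's formula therefore reads
\begin{equation}\label{eq:parseval}
\int|\psi|^2\,d\beta_G=\sum_k\left|\int\psi\,\overline{\chi_k}\,d\beta_G\right|^2 .
\end{equation}
Here and below, $k$ ranges over frequencies.

\section{The relative Ramanujan bound by mass transport}\label{sec:proof}

Let $f\in R$. Given a graph $G$ and a frequency $k$ on it, we regard the $k$-th Fourier coefficient of $f$ as a function of the root:
\[
f_k\colon V(G)\to\CC,
\qquad
f_k(u)=\int f(G,\xi,u)\,\overline{\chi_k(\xi)}\,d\beta_G(\xi).
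\]
Averaging over the neighbours of $u$ commutes with the integral, so
\begin{equation}\label{eq:intertwine}
(\cM f)_k=M_Gf_k .
\end{equation}

\begin{lemma}\label{lem:key}
For every unimodular random graph $(G,o)$ and every $f\in R$,
\[
\|f\|^2=\EE\sum_{k:\,o\in\supp k}\frac{\|f_k\|_G^2}{|\supp k|}.
\]
\end{lemma}

\begin{proof}
For each frequency $k$, let each vertex $u$ divide the mass $\deg(u)|f_k(u)|^2$ equally among the vertices of $\supp k$. That is, set
\[
F(G,u,v)=\sum_{k:\,v\in\supp k}\frac{\deg(u)\,|f_k(u)|^2}{|\supp k|}.
\]
An isomorphism of doubly rooted graphs only permutes the terms of this sum, so $F$ is well defined on $\GGG$. It is Borel: once the vertices are numbered in a Borel way, as in \cite[Section 2]{AL}, each of the countably many terms is Borel by Fubini's theorem.

By \eqref{eq:meanzero} and \eqref{eq:parseval}, the mass sent by the root is
\[
\sum_vF(G,o,v)=\deg(o)\sum_k|f_k(o)|^2=\deg(o)\int|f(G,\xi,o)|^2\,d\beta_G(\xi).
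\]
The mass received by the root is
\[
\sum_uF(G,u,o)=\sum_{k:\,o\in\supp k}\frac{\|f_k\|_G^2}{|\supp k|}.
\]
By \eqref{eq:mtp}, the two have the same expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in R$ and $\rho=\rho(G,o)$. By Lemma~\ref{lem:key}, almost surely $f_k\in\ell^2(G,\deg)$ whenever $o\in\supp k$. Applying the lemma to $\cM f$ and to $f$, and using \eqref{eq:intertwine}, we get
\[
\|\cM f\|^2
=\EE\sum_{k:\,o\in\supp k}\frac{\|M_Gf_k\|_G^2}{|\supp k|}
\le\rho^2\,\EE\sum_{k:\,o\in\supp k}\frac{\|f_k\|_G^2}{|\supp k|}
=\rho^2\|f\|^2 .
\]
So the self-adjoint operator $\cM|_R$ has norm at most $\rho$, and its spectrum lies in $[-\rho,\rho]$.
\end{proof}

\section{A strengthening to the whole spectrum}\label{sec:equal}

To prove Theorem~\ref{thm:equal}, we apply Lemma~\ref{lem:key} to functions of the Markov operator. We use the continuous functional calculus: if $T$ is a self-adjoint contraction and $\varphi\in C[-1,1]$, then $\|\varphi(T)\|=\max_{\sigma(T)}|\varphi|$.

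\begin{proposition}\label{prop:vanish}
Let $(G,o)$ be a unimodular random graph and $\varphi\in C[-1,1]$. Then $\varphi(\cM|_R)=0$ if and only if $\varphi(M_G)=0$ almost surely.
\end{proposition}

\begin{proof}
Define $g\in R$ by $g(G,\xi,u)=e^{2\pi i\xi(u)}$, and write $\delta_v$ for the indicator of a vertex $v$. We claim that
\begin{align}
\|\varphi(\cM|_R)\|&\le\esup\|\varphi(M_G)\|,\label{eq:upper}\\
\|\varphi(\cM|_R)g\|^2&=\EE\,\|\varphi(M_G)\delta_o\|_G^2.\label{eq:lower}
\end{align}
All four quantities are continuous in $\varphi$ for the uniform norm, so we may assume that $\varphi$ is a polynomial. Then \eqref{eq:intertwine} gives $(\varphi(\cM)f)_k=\varphi(M_G)f_k$, and Lemma~\ref{lem:key} yields
\[
\|\varphi(\cM)f\|^2=\EE\sum_{k:\,o\in\supp k}\frac{\|\varphi(M_G)f_k\|_G^2}{|\supp k|}
\qquad\text{for all }f\in R.
\]
This implies \eqref{eq:upper} exactly as in the proof of Theorem~\ref{thm:main}. Next, $g_k=\delta_v$ if $k=\delta_v$ for a vertex $v$, and $g_k=0$ for all other $k$. For $f=g$, only the term $k=\delta_o$ remains in the sum, which proves \eqref{eq:lower}.

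If $\varphi(M_G)=0$ almost surely, then $\varphi(\cM|_R)=0$ by \eqref{eq:upper}. Conversely, suppose that $\varphi(\cM|_R)=0$, and let each vertex $u$ send mass $\|\varphi(M_G)\delta_u\|_G$ to every vertex. By \eqref{eq:lower}, the root almost surely sends nothing, so by \eqref{eq:mtp} it almost surely receives nothing. Hence, almost surely, $\varphi(M_G)\delta_u=0$ for all $u$, that is, $\varphi(M_G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $I$ be an open interval with rational endpoints, and put $\varphi(x)=\dist(x,\RR\setminus I)$. A self-adjoint contraction $T$ satisfies $\varphi(T)=0$ exactly when $\sigma(T)\cap I=\emptyset$. By ergodicity, the event $\{\varphi(M_G)=0\}$ has probability $0$ or $1$. By Proposition~\ref{prop:vanish}, it has probability $1$ exactly when $\sigma_R(\cB)\cap I=\emptyset$.

There are countably many such intervals. So almost surely the closed sets $\sigma(M_G)$ and $\sigma_R(\cB)$ avoid the same rational open intervals, and are therefore equal.
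\end{proof}

\begin{remark}
Without ergodicity, Section~\ref{sec:proof} gives $\|\cM|_R\|\le\esup\|M_G\|$. Proposition~\ref{prop:vanish} then identifies $\sigma_R(\cB)$ as the smallest closed set that contains $\sigma(M_G)$ almost surely.
\end{remark}

\section{Further directions}\label{sec:further}

The degree bound enters none of the estimates above. Both theorems hold, with the same proofs, for locally finite ergodic unimodular random graphs with $\EE[\deg(o)]<\infty$, a condition that serves to make the degree-biased measure finite.

The method gives no information about the skeleton. The structured subspace corresponds to the constant character, whose support is empty, so its mass has nowhere to go. This limitation is real: in Fr\k{a}czyk's example \cite[Theorem 1.3]{JT} we have $\rho(G,o)<1$, while $\cB$ has no spectral gap. Bounds on the structured spectrum, such as the one asked for unimodular Galton--Watson trees in \cite[Question 6.2]{JT}, must therefore use more about the law of $(G,o)$ than unimodularity and ergodicity.

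\end{document}
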